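\documentclass[letterpaper]{article}

\usepackage[margin=1.4in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mainagain}{Theorem \ref{th:main}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\define}[1]{\textbf{#1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Out}{Out}
\newcommand{\free}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PL}{\mathcal{PL}}
\newcommand{\dF}{d_{\F}}
\newcommand{\dP}{d_{\PL}}
\newcommand{\pF}{\pi_{\F}}
\newcommand{\pP}{\pi_{\PL}}
\newcommand{\cp}{\pi_\gamma}
\newcommand{\LL}{\mathsf{L}}
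\newcommand{\MM}{\mathsf{M}}
\newcommand{\I}{\mathbf{I}}

\begin{document}

\title{\textbf{\Large Backward distance along contracting geodesics\\ in Outer space}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dowdall and Taylor that a nondegenerate strongly contracting geodesic in Outer space is uniformly thick and moves at a definite speed through the free factor complex. The proof rests on an inequality that holds along every strongly contracting geodesic, thick or not: the Lipschitz distance from a later point back to an earlier one is at most a fixed multiple of their distance in the primitive loop graph.
\end{abstract}

\section{Introduction}

Strong contraction singles out the geodesics of a metric space that behave as if the space were hyperbolic. It asks that every ball missing the geodesic have a closest point projection of uniformly bounded size. For Teichm\"uller geodesics, work of Minsky \cite{Min} shows that this is equivalent to staying in a thick part, and also to moving at a definite speed through the curve complex.

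Let $\X$ be the Outer space of a free group $\free$ of finite rank at least $3$, with its Lipschitz metric $d$, and let $\pF$ be its projection to the free factor complex $\F$. Algom-Kfir \cite{AK} proved that axes of fully irreducible automorphisms are strongly contracting, and Bestvina and Feighn \cite{BF} proved a contraction property for all folding paths that move at a definite speed in $\F$. Dowdall and Taylor established the following converse, whose constants may also depend on the rank.

\begin{theorem}[Dowdall--Taylor {\cite[Theorem 1.3]{DT}}]\label{th:main}
Given $D>0$, there are $\epsilon>0$ and $K\ge1$ such that every nondegenerate $D$--strongly contracting geodesic $\gamma\colon\I\to\X$ is contained in the $\epsilon$--thick part $\X_\epsilon$ and projects under $\pF$ to a parameterized $K$--quasigeodesic.
\end{theorem}

The metric $d$ is asymmetric, and nondegeneracy concerns distances measured against the direction of travel. It requires that $d(\gamma(t),\gamma(s))\ge18D\LL$ for some $s<t$. Here $\LL$ is a coarse Lipschitz constant for the projection from $\X$ to the primitive loop graph $\PL$, a quasi-isometric model of $\F$. The definitions are in \S\S\ref{sec:background}--\ref{sec:closest}.

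The purpose of this note is to give a simpler proof of Theorem~\ref{th:main}. We deduce it from two statements that need no nondegeneracy assumption.

\begin{theorem}\label{th:two}
Let $\gamma\colon\I\to\X$ be a $D$--strongly contracting geodesic, and let $s<t$ in $\I$.
\begin{enumerate}
\item We have $d(\gamma(t),\gamma(s))\le 4D\,\dP(\gamma(s),\gamma(t))$.
\item If some point of $\gamma$ has a loop of length less than $e^{-6D\LL}$, then $\dP(\gamma(s),\gamma(t))\le2\LL$.
\end{enumerate}
\end{theorem}

Together, (1) and (2) bound every backward distance along a geodesic with a very short loop by $8D\LL$. A nondegenerate geodesic is therefore thick. Backward and forward distances are comparable in the thick part, so (1) then gives the lower quasigeodesic bound.

\begin{remark}[Constants]
The argument proves Theorem~\ref{th:main} with $\epsilon=e^{-6D\LL}$, and it applies as soon as some backward distance exceeds $8D\LL$.
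\end{remark}

\begin{remark}[Morse geodesics]
Hamenst\"adt and Hensel \cite[Theorem 1]{HH} use lines of minima to characterize definite progress in $\F$ by a strong Morse property. Thickness is a hypothesis of their theorem, whereas it is a conclusion of Theorem~\ref{th:main}.
\end{remark}

\paragraph{Outline of proof.}
As in \cite{DT}, we assign to each primitive loop a time at which it is shortest along $\gamma$, and we show by pinching petals of roses that this assignment is Lipschitz (Lemma~\ref{lem:lipschitz}). Projections of this kind go back to Masur and Minsky \cite{MM}. Sections \ref{sec:closest} and \ref{sec:lengths} rework the ideas of \cite[\S\S3--4 and Lemma 7.2]{DT}, with complete proofs. The main change in these sections concerns the existence of shortest times on an unbounded geodesic. In \cite{DT} this relies on two theorems of \cite{BF}: that geodesics project to unparameterized quasigeodesics, and that $\F$ is unbounded and not quasi-isometric to a line. We need only the connectedness of $\PL$ in their place.

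The larger saving comes next. The proof in \cite{DT}, which is the only earlier one we know, goes on to show that loops are short for only a bounded time on a thick contracting geodesic, which yields a coarse retraction \cite[\S5]{DT}. It then builds a thick initial segment by a backward recursion \cite[\S6]{DT}, and finally propagates thickness forward \cite[\S7]{DT}. We replace these three stages with the two short arguments of \S\ref{sec:backward}, which prove Theorem~\ref{th:two}. The key observation is that if a loop $\alpha$ realizes the distance from a point of $\gamma$ to a graph $H$, then the point of $\gamma$ where $\alpha$ is shortest is at least as far from $H$. Several other ingredients of \S\ref{sec:backward} already appear in \cite[Proposition 6.1, Corollary 7.3 and Lemma 7.4]{DT}: the use of loops realizing forward and backward distances, the triangle inequality that ends the proof of Proposition~\ref{prop:backward}, and the fact that a very short loop is still short nearby. No result of \cite{DT} is assumed.

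\section{Background}\label{sec:background}

This section lists all the facts that we quote. None of them involves contraction.

\paragraph{Outer space.}
A point of Culler and Vogtmann's Outer space $\X$ \cite{CV} is a finite metric graph of volume $1$, without vertices of valence one, marked by $\free$. A \define{loop} is a nontrivial conjugacy class of $\free$, taken up to inversion. It is \define{primitive} if it is represented by a member of a free basis. We write $\ell(\alpha|G)$ for the length of the immersed representative of $\alpha$ in $G\in\X$. This is positive and continuous in $G$. The \define{Lipschitz distance} is
\[
d(G,H)=\sup_\alpha\,\log\frac{\ell(\alpha|H)}{\ell(\alpha|G)}.
\]
It satisfies the ordered triangle inequality and is positive unless $G=H$. The diameter of a subset of $\X$ is the supremum of $d$ over ordered pairs of its points. A \define{geodesic} is a path $\gamma\colon\I\to\X$ with $d(\gamma(s),\gamma(t))=t-s$ whenever $s\le t$. Here $\I\subset\mathbb R$ is a closed interval, possibly unbounded.

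The \define{candidates} of $G$ are the loops that traverse an embedded circle, figure eight or barbell in $G$. They form a finite set that does not depend on the edge lengths. Each of them is primitive and has length at most $2$.

\begin{proposition}[Francaviglia--Martino \cite{FM}; see also {\cite[\S2]{BF}}]\label{prop:metric}
Let $G,H\in\X$.
\begin{enumerate}
\item The supremum defining $d(G,H)$ is attained by a candidate of $G$.
\item There is a geodesic from $G$ to $H$. In particular, $\X$ is connected.
\item The conditions $H_n\to H$, $d(H,H_n)\to0$ and $d(H_n,H)\to0$ are equivalent.
\end{enumerate}
\end{proposition}

The first item goes back to White. We call a candidate as in that item a \define{witness} for the ordered pair $(G,H)$.

\paragraph{The thick part.}
The set $\X_\epsilon$ consists of the graphs in which every loop has length at least $\epsilon$. A shortest loop in a graph is embedded, so a graph outside $\X_\epsilon$ has a primitive loop of length less than $\epsilon$.

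\begin{lemma}[Handel--Mosher \cite{HM}, Algom-Kfir--Bestvina {\cite[Theorem 24]{AB}}]\label{lem:symmetry}
For each $\epsilon>0$ there is $\MM_\epsilon\ge1$ such that $d(G,H)\le\MM_\epsilon\,d(H,G)$ whenever $G,H\in\X_\epsilon$.
\end{lemma}

\paragraph{Free factors and primitive loops.}
We regard $\F$ as the connected graph whose vertices are the conjugacy classes of proper nontrivial free factors, with edges given by inclusion. The vertices of $\PL$ are the primitive loops, and two of them are adjacent if they are represented by distinct members of one basis. All edges have length $1$. Viewing primitive loops as cyclic free factors, we have
\[
\tfrac12\,\dP(\alpha,\beta)\le\dF(\alpha,\beta)\le2\,\dP(\alpha,\beta).
\]
Indeed, two primitive loops in a proper free factor have a common neighbor in a complementary factor, and adjacent primitive loops lie in a factor of rank $2$. In particular, $\PL$ is connected.

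For $G\in\X$, let $\pF(G)$ be the set of free factors carried by proper connected noncontractible subgraphs of $G$. Let $\pP(G)$ be the set of primitive loops of length at most $2$ in $G$, which includes all candidates. Put
\[
\dF(G,H)=\diam\big(\pF(G)\cup\pF(H)\big),\qquad
\dP(G,H)=\diam\big(\pP(G)\cup\pP(H)\big).
\]
Both quantities are symmetric in $G$ and $H$. Also $\dP(G,H)\ge1$, since $G$ has more than one candidate.

Bestvina and Feighn show that $\diam\pF(G)\le4$, that every loop of $\pP(G)$ is within distance $25$ in $\F$ of every element of $\pF(G)$, and that $\dF(G,H)\le12e^{d(G,H)}+32$ \cite[Lemmas 3.1 and 3.3, Corollary 3.5]{BF}. Cutting a geodesic into pieces of length at most $1$, one obtains a constant $\LL\ge1$ such that
\begin{equation}\label{eq:L}
\dP(G,H)\le\LL\,d(G,H)+\LL\qquad\text{for all }G,H\in\X.
\end{equation}
We fix any such $\LL$, for instance the one used in \cite{DT}. Taking $G=H$ shows that $\diam\pP(G)\le\LL$. An embedded circle of $G$ belongs to both $\pF(G)$ and $\pP(G)$, so the comparison above gives
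\begin{equation}\label{eq:compare}
\tfrac12\,\dP(G,H)-\LL\le\dF(G,H)\le2\,\dP(G,H)+8.
\end{equation}
Finally, $\pF\circ\gamma$ is a (parameterized) \define{$K$--quasigeodesic} if for all $s,t\in\I$,
\[
\tfrac1K|t-s|-K\le\dF(\gamma(s),\gamma(t))\le K|t-s|+K.
\]

\section{Closest points on contracting geodesics}\label{sec:closest}

For a geodesic $\gamma\colon\I\to\X$ and a point $H\in\X$, let $d(H,\gamma)=\inf_{t}d(H,\gamma(t))$. Let $\cp(H)$ be the set, possibly empty, of points of $\gamma$ at which this infimum is attained.

\begin{definition}[{\cite[\S3]{DT}}]
The geodesic $\gamma$ is \define{$D$--strongly contracting} if, whenever $d(H,H')\le d(H,\gamma)$, the sets $\cp(H)$ and $\cp(H')$ are both empty or both nonempty, and their union has diameter at most $D$. Such a geodesic is \define{nondegenerate} if $d(\gamma(t),\gamma(s))\ge18D\LL$ for some $s<t$ in $\I$.
\end{definition}

Until the end of \S\ref{sec:backward}, we fix a $D$--strongly contracting geodesic $\gamma\colon\I\to\X$ and write
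\[
G_t=\gamma(t),\qquad \ell_t(\alpha)=\ell(\alpha|G_t).
\]

\begin{lemma}[Closest points]\label{lem:local}
For every $H\in\X$, the set $\cp(H)$ is nonempty, and $\diam(\cp(H)\cup\cp(H'))\le D$ for all $H'$ in some neighborhood of $H$.
\end{lemma}

\begin{proof}
It suffices to find a neighborhood $U$ of $H$ on which the diameter bound holds and on which $\cp$ is always empty or never empty. Nonemptiness then follows because $\X$ is connected and $\cp(G_t)=\{G_t\}$.

If $d(H,\gamma)>0$, take $U=\{H':d(H,H')<d(H,\gamma)\}$. If $d(H,\gamma)=0$, use Proposition~\ref{prop:metric}(3) to choose $\delta>0$ so that $B=\{Y:d(H,Y)<\delta\}$ has diameter at most $D$, and take $U=\{H':d(H,H')+d(H',H)<\delta\}$. For $H'\in U$ and $G_t\notin B$,
\[
d(H',G_t)\ge\delta-d(H,H')>d(H',H)\ge d(H',\gamma).
\]
So the infimum $d(H',\gamma)$ is approached only at times $t$ with $G_t\in B$. These times form a bounded set, and hence $\emptyset\ne\cp(H')\subset B$ for all $H'\in U$.
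\end{proof}

\section{Lengths of primitive loops}\label{sec:lengths}

To pass from distances to lengths, we look at $\gamma$ from a rose with one very short petal.

\begin{lemma}[Pinching]\label{lem:pinch}
Let $R\in\X$ be a rose with a petal $\alpha$ of length $x\le\frac12$. For $0<\sigma\le x$, form $R_\sigma\in\X$ by giving $\alpha$ length $\sigma$ and scaling the other petals by $\frac{1-\sigma}{1-x}$. Then $d(R,R_\sigma)\le\log2$. Moreover, given $H\in\X$, every sufficiently small $\sigma$ satisfies
\begin{equation}\label{eq:pinch}
\log\frac{\ell(\alpha|Y)}{\ell(\alpha|H)}\le d(R_\sigma,Y)-d(R_\sigma,H)\qquad\text{for all }Y\in\X.
\end{equation}
\end{lemma}

\begin{proof}
No petal is stretched by a factor greater than $2$, which gives the first claim. Each candidate other than $\alpha$ crosses another petal, so its length in $R_\sigma$ is bounded below as $\sigma\to0$. For small $\sigma$ the witness for $(R_\sigma,H)$ is therefore $\alpha$, and $d(R_\sigma,H)=\log(\ell(\alpha|H)/\sigma)$. On the other hand, $d(R_\sigma,Y)\ge\log(\ell(\alpha|Y)/\sigma)$ for every $Y$.
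\end{proof}

\begin{lemma}[Lengths are quasiconvex]\label{lem:convex}
If $\alpha$ is primitive and $q\le s\le t$ in $\I$, then
\[
\ell_s(\alpha)\le e^D\max\{\ell_q(\alpha),\ell_t(\alpha)\}.
\]
\end{lemma}

\begin{proof}
Take a rose $R_\sigma$ with petal $\alpha$ such that \eqref{eq:pinch} holds for both $H=G_q$ and $H=G_t$. Let $A$ be the union of a geodesic from $R_\sigma$ to $G_q$ and a geodesic from $R_\sigma$ to $G_t$.

Some $Y\in A$ has a closest point $G_u\in\cp(Y)$ with $u\in[s-D,s]$. Otherwise, by Lemma~\ref{lem:local}, each point of $A$ would project to just one side of this interval, and the side would be locally constant on $A$. This is impossible, because $A$ is connected and $G_q,G_t$ would project to opposite sides.

Say that $Y$ lies on the geodesic ending at $G_v$, where $v\in\{q,t\}$. Then
\[
d(R_\sigma,G_s)\le d(R_\sigma,Y)+d(Y,G_u)+D\le d(R_\sigma,Y)+d(Y,G_v)+D=d(R_\sigma,G_v)+D,
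\]
and \eqref{eq:pinch} gives $\ell_s(\alpha)\le e^D\ell_v(\alpha)$.
\end{proof}

\begin{lemma}[Shortest times are Lipschitz]\label{lem:lipschitz}
For each primitive loop $\alpha$, the function $t\mapsto\ell_t(\alpha)$ attains its minimum. If we fix a minimizing time $\tau(\alpha)\in\I$ for each $\alpha$, then for all primitive loops $\alpha$ and $\beta$,
\begin{equation}\label{eq:lip}
d(G_{\tau(\alpha)},G_{\tau(\beta)})\le2D\,\dP(\alpha,\beta).
\end{equation}
\end{lemma}

\begin{proof}
Call an edge $\{\alpha,\beta\}$ of $\PL$ \emph{positive} if $\mu=\inf_t\max\{\ell_t(\alpha),\ell_t(\beta)\}$ is positive. We first prove the lemma for the endpoints of such an edge. Let $R\in\X$ be a rose in which $\alpha$ and $\beta$ are petals of length $\min\{\frac\mu2,\frac14\}$, so that $d(R,\gamma)\ge\log2$. Choose $P\in\cp(R)$. The set
\[
B=\{G_t:\diam\{P,G_t\}\le D\}
\]
is compact and has diameter at most $2D$. Pinch $\alpha$ as in Lemma~\ref{lem:pinch}. Since $d(R,R_\sigma)\le d(R,\gamma)$, contraction gives $\cp(R_\sigma)\subset B$ for every $\sigma$.

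Suppose $G_t\notin B$. Take $\sigma$ so that \eqref{eq:pinch} holds for $H=G_t$, and take $Y\in\cp(R_\sigma)$. As $G_t\notin\cp(R_\sigma)$, we have $d(R_\sigma,Y)<d(R_\sigma,G_t)$, and so $\alpha$ is strictly shorter at $Y\in B$ than at $G_t$. Thus the length of $\alpha$ attains its minimum along $\gamma$, and does so only in $B$. The same holds for $\beta$, which gives \eqref{eq:lip} for this edge, in both orders.

By the triangle inequality, it remains to show that every edge is positive. (This is clear if $\I$ is compact.) We have just seen that the endpoints of a positive edge have positive minimal length, whereas both endpoints of a nonpositive edge have infimal length $0$. Since $\PL$ is connected, either all edges are positive or none is.

Suppose that none is. For each edge, the lengths of both endpoints tend to $0$ along some sequence of times, which we may take to converge to an infinite end $\omega\in\{\pm\infty\}$ of $\I$. By Lemma~\ref{lem:convex}, both lengths then tend to $0$ as $t\to\omega$. The same lemma prevents a length from tending to $0$ at both ends. So edges sharing a vertex have the same $\omega$, and by connectedness the lengths of all primitive loops tend to $0$ at one common end. Applied to the finitely many candidates of a fixed $H\in\X$, this gives $d(H,G_t)<0$ for some $t$, a contradiction.
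\end{proof}

\section{Backward distance and thickness}\label{sec:backward}

The next two propositions are the two parts of Theorem~\ref{th:two}. They use contraction only through Lemmas \ref{lem:convex} and \ref{lem:lipschitz}.

\begin{proposition}[Progress bounds backward distance]\label{prop:backward}
For all $s<t$ in $\I$,
\[
d(G_t,G_s)\le4D\,\dP(G_s,G_t).
\]
\end{proposition}

\begin{proof}
Let $\alpha$ be a witness for $(G_t,G_s)$, and put $a=\tau(\alpha)$. Since $\ell_a(\alpha)\le\ell_t(\alpha)$,
\begin{equation}\label{eq:key}
d(G_t,G_s)=\log\frac{\ell_s(\alpha)}{\ell_t(\alpha)}\le\log\frac{\ell_s(\alpha)}{\ell_a(\alpha)}\le d(G_a,G_s).
\end{equation}
If $a\le s$, then Lemma~\ref{lem:convex} gives $\ell_s(\alpha)\le e^D\ell_t(\alpha)$. Hence $d(G_t,G_s)\le D$, which suffices because $\dP(G_s,G_t)\ge1$.

Suppose that $a>s$. Let $T$ be the largest among $t$ and the values of $\tau$ on the candidates of $G_s$. Let $\beta$ be a witness for $(G_s,G_T)$, and put $b=\tau(\beta)\le T$. For $s<u\le T$ we have
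\[
\ell_u(\beta)\ge e^{u-T}\ell_T(\beta)=e^{u-s}\ell_s(\beta)>\ell_s(\beta),
\]
so $b\le s<a$. Therefore, by \eqref{eq:lip},
\[
d(G_a,G_s)\le d(G_a,G_b)+d(G_b,G_s)\le d(G_a,G_b)+d(G_b,G_a)\le4D\,\dP(\alpha,\beta).
\]
Since $\alpha\in\pP(G_t)$ and $\beta\in\pP(G_s)$, the result follows from \eqref{eq:key}.
\end{proof}

\begin{proposition}[A very short loop prevents progress]\label{prop:thin}
Let $\epsilon=e^{-6D\LL}$. If $\gamma(\I)\not\subset\X_\epsilon$, then $\dP(G_s,G_t)\le2\LL$ for all $s,t\in\I$.
\end{proposition}

\begin{proof}
There is a primitive loop $\alpha$ with $\ell_a(\alpha)<\epsilon$, where $a=\tau(\alpha)$. Let $N$ be the closed ball of radius $\LL$ about $\alpha$ in $\PL$. We show that $\pP(G_t)\subset N$ for all $t\in\I$. This holds for $t=a$, because $\alpha\in\pP(G_a)$. So it suffices to prove it at $t$, assuming that it holds at some $u$ with $|t-u|\le1$.

Let $\beta\in\pP(G_t)$, and put $b=\tau(\beta)$. By \eqref{eq:L} we have $\dP(G_u,G_t)\le2\LL$, so $\dP(\alpha,\beta)\le3\LL$. Then $d(G_a,G_b)\le6D\LL$ by \eqref{eq:lip}, and hence
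\[
\ell_b(\alpha)\le e^{6D\LL}\ell_a(\alpha)<1,\qquad\text{while}\qquad\ell_b(\beta)\le\ell_t(\beta)\le2.
\]
Thus $\alpha$ and $\beta$ both lie in $\pP(G_b)$. This set has diameter at most $\LL$, so $\beta\in N$.
\end{proof}

\section{Progress of geodesics and orbits}\label{sec:progress}

The theorem of Dowdall and Taylor follows by putting the two propositions together.

\begin{mainagain}
Given $D>0$, there are $\epsilon>0$ and $K\ge1$ such that every nondegenerate $D$--strongly contracting geodesic $\gamma\colon\I\to\X$ is contained in the $\epsilon$--thick part $\X_\epsilon$ and projects under $\pF$ to a parameterized $K$--quasigeodesic.
\end{mainagain}

\begin{proof}
Put $\epsilon=e^{-6D\LL}$. If $\gamma(\I)\not\subset\X_\epsilon$, then Propositions \ref{prop:backward} and \ref{prop:thin} give $d(G_t,G_s)\le8D\LL$ for all $s<t$, contrary to nondegeneracy. So $\gamma(\I)\subset\X_\epsilon$. For all $s<t$, Lemma~\ref{lem:symmetry} and Proposition~\ref{prop:backward} now give
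\[
t-s=d(G_s,G_t)\le\MM_\epsilon\,d(G_t,G_s)\le4D\MM_\epsilon\,\dP(G_s,G_t).
\]
With \eqref{eq:L} and \eqref{eq:compare}, this yields
\[
\frac{t-s}{8D\MM_\epsilon}-\LL\le\dF(G_s,G_t)\le2\LL(t-s)+2\LL+8.
\]
We may therefore take $K=\max\{8D\MM_\epsilon,\,2\LL+8\}$.
\end{proof}

Proposition~\ref{prop:backward} also gives the application to subgroups directly, with no discussion of thickness. The following is the ``only if'' direction of \cite[Theorem 1.7]{DT}.

\begin{corollary}[Orbits]
Let $\Gamma\le\Out(\free)$ be finitely generated, let $R\in\X$, and let $D>0$. Assume that $g\mapsto gR$ is a quasi-isometric embedding and that each pair of points of $\Gamma R$ is joined by a $D$--strongly contracting geodesic. Then the orbit maps $\Gamma\to\F$ are quasi-isometric embeddings.
\end{corollary}

\begin{proof}
Let $g,h\in\Gamma$, named so that the given geodesic runs from $gR$ to $hR$. Proposition~\ref{prop:backward} and \eqref{eq:compare} give $d(hR,gR)\le8D\,(\dF(gR,hR)+\LL)$. The left side is bounded below by an increasing affine function of the word distance from $g$ to $h$. Since $\pF$ is equivariant and $\diam\pF(R)\le4$, this gives the required lower bound. The upper bound holds for any isometric action of a finitely generated group.
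\end{proof}

\end{document}
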